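# Craig Interpolation for Sentences in First-Order Fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten Cate and Comer proved that repairing Craig interpolation leads from the guarded fragment to the guarded-negation fragment, and from the two-variable fragment to all of first-order logic. Their proofs need interpolants for formulas with free variables, and they left open what follows from interpolation for sentences or from the projective Beth property. We prove that either property already forces both conclusions at the level of sentences, for all first-order fragments closed under making finitely many copies of the domain and adding finitely many points. We also show that some hypothesis beyond theirs is necessary.

## 1. Introduction

A logic has the *Craig interpolation property* (CIP) if each valid entailment $\varphi\models\psi$ factors through a formula in the common signature of $\varphi$ and $\psi$. First-order logic (FO) has CIP [Cra57]. Two of its best-known decidable fragments do not: the guarded fragment GFO [ABN98, HM02] and the two-variable fragment FO² [Mor75, Com69]. The guarded-negation fragment GNFO is decidable, expresses every GFO-sentence [BCS15], and has CIP [BBC18].

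Ten Cate and Comer determined how much must be added to GFO and FO² to restore interpolation. Under suitable closure assumptions, an extension of GFO with CIP contains GNFO, and an extension of FO² with CIP expresses every FO-sentence over relations of arity at most two [CC25a, Theorems 4.3 and 3.2].

Both theorems assume interpolants for *formulas*, whereas many applications need only interpolants for *sentences*, or the projective Beth property. The theorems thus leave room for a smaller logic, even a decidable extension of FO², that serves these applications. This limitation is raised in [CC25a, Section 7]. It cannot be overcome by the method used there, which constructs entailments with a unique interpolant (see Section 7 below).

We show that, among fragments of FO that are *closed under copying*, there is no such smaller logic. Informally, and comparing logics by their sentences:

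1. GNFO is the least extension of GFO with interpolation for sentences (Theorem 3.3).
2. Over relations of arity at most two, FO is the only extension of FO² with interpolation for sentences (Theorem 4.1). Hence every effectively presented such extension is undecidable.
3. Both statements also hold for the projective Beth property, even when it is required only for unary predicates (Corollary 5.2).

Closure under copying says that the fragment can talk about finitely many copies of the domain together with finitely many extra points. It amounts to splitting each quantifier into finitely many cases, and FO², GFO and GNFO all have it.

The hypotheses compare with those of [CC25a] as follows. In (1) and (2) we assume nothing about formulas with free variables, and no closure under substitution or quantification. On the other hand, we assume closure under copying, and our logics lie inside FO, while theirs are abstract. Some such addition is unavoidable: their theorem on GFO becomes false if one only replaces CIP by its version for sentences (Theorem 6.1).

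**Related Work.** The closest earlier results are those of [CC25a], which follow work on modal and hybrid logics [Cat05]. We know of no earlier minimality theorem for these fragments under either of the weaker properties. The projective Beth property was known to fail for particular logics, including GFO, FO² and the packed fragment [JW21, BBC18]. A different response to the failure of CIP is to decide whether a given entailment has an interpolant [JW21]. See [CC25b, KWZ25] for surveys.

Interpolation between sentences is used once in [CC25a]. The proof of Proposition 6.1 there asserts that non-transitivity of $R$ is the only interpolant for a certain entailment $\delta_0\models\delta_1$, which would give undecidability from sentences alone. The assertion is incorrect as printed, since $\exists y(\exists x\,R(x,y)\wedge\exists x\,\neg R(x,y))$ is another interpolant. We do not use it.

Several of our tools are adapted from elsewhere.

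- The sentences $q_i[\xi]$ in Section 3 are instances of the BIND operation of [CC25a].
- Copying is familiar from graph transductions [Cou94].
- Lemma 3.5 is a breadth-first levelling argument in the style of [Wag64].
- Spreading a structure over a minor is an idea from Grohe's reduction [Gro07].
- Removing small obstructions one at a time is in the spirit of the partite construction [NR79].
- The passage from conjunctive queries to GNFO follows the satisfiability reduction in [BCS15].
- Lemma 4.3 uses the enumeration trick of Sierpiński that underlies [Fre86].

**Outline.** Section 2 fixes the framework. Sections 3 and 4 treat GFO and FO². Section 5 derives the results on definability and undecidability, and Section 6 gives the counterexample for abstract logics. Section 7 discusses what remains open.

## 2. Preliminaries

Signatures are finite and relational, with positive arities, unless stated otherwise. Equality is a logical symbol, and structures are non-empty. A signature or sentence is *binary* if all its symbols have arity at most two.

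FO² consists of the binary formulas that use only the variables $x,y$. A *guard* for $\varphi$ is an atom, possibly an equality, containing all free variables of $\varphi$. GFO is built from atoms by Boolean connectives and quantifications $\exists\bar x(\alpha\wedge\varphi)$, where $\alpha$ is a guard for $\varphi$. GNFO is built from atoms by $\wedge,\vee,\exists$ and negations $\alpha\wedge\neg\varphi$, where again $\alpha$ is a guard for $\varphi$. We write GFO² for the intersection of GFO and FO².

By a *conjunctive query* (CQ) we mean a sentence $\exists\bar x\,\gamma$, where $\gamma$ is a conjunction of atoms. Equalities can be removed from a CQ by identifying variables, and we assume that this has been done.

**Fragments.** A set $L$ of FO-sentences *expresses* $\varphi$ if it contains an equivalent sentence that uses no additional relation symbols. We call $L$ a *fragment* if it expresses all Boolean combinations of its members, and all sentences obtained from its members by injectively renaming relation symbols. The sentences of each of FO, FO², GFO and GNFO form a fragment.

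A fragment $L$ has *sentence CIP* if, whenever $\varphi,\psi\in L$ and $\varphi\models\psi$, there is $\vartheta\in L$ with $\varphi\models\vartheta\models\psi$ all of whose relation symbols occur in both $\varphi$ and $\psi$.

A class of $\sigma$-structures is *projective* (in $L$) if it consists of the $\sigma$-structures that can be expanded to satisfy some fixed sentence of $L$. A sentence is projective if its class of models is. A structure $M$ is *certified for* $\psi$ if some expansion of $M$ satisfies a sentence of $L$ that entails $\psi$.

**Lemma 2.1.** *Let $L$ be a fragment with sentence CIP, and let $\psi$ be an FO-sentence with signature $\sigma$.*

1. *For any two disjoint projective classes of $\sigma$-structures, some $\sigma$-sentence of $L$ is true throughout the first and false throughout the second.*
2. *Suppose that $L$ expresses $\delta$ and $\varphi$, that every $\sigma$-structure can be expanded to satisfy $\delta$, and that $\delta\models\psi\leftrightarrow\varphi$. Then $L$ expresses $\psi$.*
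3. *If every countable model of $\psi$ is certified for $\psi$, and every countable model of $\neg\psi$ is certified for $\neg\psi$, then $L$ expresses $\psi$.*

*Proof.* (1) Let $\varphi_1,\varphi_2$ define the two classes. Rename their auxiliary symbols apart and take an interpolant for $\varphi_1\models\neg\varphi_2$.

(2) The sentences $\delta\wedge\varphi$ and $\delta\wedge\neg\varphi$ show that $\psi$ and $\neg\psi$ are projective. Apply (1).

(3) For countable $M\models\psi$ and $N\models\neg\psi$, part (1) gives a $\sigma$-sentence $\vartheta_{M,N}\in L$ that is true in $M$ and false in $N$. For fixed $M$, these sentences together with $\neg\psi$ have no countable model. By the Löwenheim–Skolem and compactness theorems, a finite conjunction $\vartheta_M$ of them entails $\psi$. In the same way, $\psi$ entails a finite disjunction of the sentences $\vartheta_M$, and is therefore equivalent to it. ∎

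**Lemma 2.2.** *If a CQ $q$ is false in a finite structure $N$, then some expansion of $N$ satisfies a GFO-sentence that entails $\neg q$. For binary signatures, this sentence can be taken in GFO².*

*Proof.* Interpret a new predicate $P_a$ as $\{a\}$ for each $a\in N$, and take
$$\forall x\bigvee_{a\in N}P_a(x)\ \wedge\ \bigwedge_R\forall\bar x\Big(R(\bar x)\to\bigwedge_{\bar a\notin R^N}\neg\bigwedge_i P_{a_i}(x_i)\Big).$$
Every model of this sentence maps homomorphically to $N$, and so falsifies $q$. ∎

## 3. Repairing Sentence Interpolation for GFO

### 3.1. Fragments Closed under Copying

A *copying scheme* $I$ for a signature $\tau$ consists of disjoint finite sets $K\neq\emptyset$ and $C$, together with an interpretation of the symbols of $\tau$ on $C$. The signature $\tau^I$ has a fresh symbol $R_{\bar v}$ for each $r$-ary $R\in\tau$ and each $\bar v\in(K\cup C)^r\setminus C^r$. The arity of $R_{\bar v}$ is the number of entries of $\bar v$ that belong to $K$.

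A $\tau^I$-structure $M$ determines a $\tau$-structure $I(M)$ with domain $(K\times M)\cup C$. Say that $(v,a)$ lies over $v$, and that an element of $C$ lies over itself. A tuple lying over $\bar v\notin C^r$ belongs to $R$ if the second coordinates of its entries from $K\times M$ form a tuple of $R_{\bar v}^M$. On $C$, the relations are those prescribed by $I$.

Note that every $\tau$-structure with domain $(K\times D)\cup C$ equals $I(M)$ for some scheme $I$ and some $M$ with domain $D$.

**Definition 3.1.** A fragment $L$ is *closed under copying* if, for each $\tau$-sentence $\varphi\in L$ and each copying scheme $I$ for $\tau$, it contains a $\tau^I$-sentence $\varphi^I$ such that $M\models\varphi^I$ if and only if $I(M)\models\varphi$.

**Proposition 3.2.** *FO, FO², GFO and GNFO are closed under copying.*

*Proof.* Given a formula $\varphi$ and a map $t$ from its free variables to $K\cup C$, we define a formula $\varphi^t$ whose free variables are among those sent to $K$.

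An atom $R(\bar x)$ becomes $R_{t(\bar x)}$ applied to the variables sent to $K$, or the prescribed truth value if there are none. An equality $x=y$ is kept if $t(x)=t(y)\in K$, becomes true if $t(x)=t(y)\in C$, and becomes false otherwise. The translation commutes with Boolean connectives, and
$$(\exists x\,\varphi)^t=\bigvee_{v\in K}\exists x\,\varphi^{t[x\mapsto v]}\ \vee\ \bigvee_{v\in C}\varphi^{t[x\mapsto v]}.$$
For sentences this gives $\varphi^I$. No new variables are introduced. A guard either remains a guard, or becomes false, or becomes true while the formula it guards becomes a sentence. So, after distributing blocks of quantifiers over the disjunctions, each of the four logics is preserved. ∎

### 3.2. Finding the Minimal Extension of GFO with Sentence CIP

**Theorem 3.3.** *Let $L$ be a fragment that is closed under copying and has sentence CIP. If $L$ expresses every GFO-sentence, then it expresses every GNFO-sentence.*

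GNFO satisfies these hypotheses, by Proposition 3.2 and [BCS15, BBC18], so it is the least such fragment. Most of the work lies in the next proposition, which will also serve for FO².

**Proposition 3.4.** *Let $L$ be a fragment that is closed under copying and has sentence CIP. Suppose that $L$ expresses every GFO²-sentence and that every binary CQ is projective in $L$. Then $L$ expresses every binary CQ.*

The plan is to take an arbitrary interpolant $\vartheta$ for an entailment that may have many. Compactness limits which finite graphs can fail to embed into a model of $\vartheta$. A descent through those graphs finds one at which $\vartheta$ detects the given query, and copying turns that graph into a certificate.

Graphs below are simple and non-empty. For a finite graph $H$ with a fixed orientation of its edges, take a binary symbol $R_e$ for each edge $e$, and let
$$q_H:=\exists (x_v)_{v\in H}\bigwedge_{e=(u,v)}R_e(x_u,x_v).$$
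Adjacency and connectedness always ignore the orientation.

For the next three lemmas, fix a finite connected graph $Q$ with at least two vertices. Fix a vertex $o$ such that $Q-o$ is connected, for instance a leaf of a spanning tree. Orient $Q$ so that the edges at $o$ point away from $o$. Let $W$ consist of two copies $Q_1,Q_2$ of $Q$ that share only $o$. Write $\sigma$ and $\tau$ for the (disjoint) signatures of $q_Q$ and $q_W$.

Let $P$ be a fresh unary predicate. For $i\in\{1,2\}$ and $\xi\in\{P,\neg P\}$, put
$$q_i[\xi]:=\exists (y_v)_{v\in Q_i-o}\Big(\bigwedge_{e=(u,v)\text{ in }Q_i-o}R_e(y_u,y_v)\ \wedge\bigwedge_{e=(o,v)\text{ in }Q_i}\exists x\big(R_e(x,y_v)\wedge\xi(x)\big)\Big).$$
Thus each edge at $o$ may use its own witness, provided that the witness satisfies $\xi$. Call a $\tau$-structure *resolvable* if some interpretation of $P$ makes both $q_1[P]$ and $q_2[\neg P]$ false. We record three facts.

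- **(R1)** A resolvable structure falsifies $q_W$. Indeed, in a match of $q_W$, the element assigned to $o$ satisfies $P$ or $\neg P$.
- **(R2)** A structure with a homomorphism to a resolvable structure is resolvable. One takes the preimage of $P$.
- **(R3)** A structure whose finite substructures are all resolvable is resolvable, by propositional compactness.

A *$W$-graph* is a graph $F$ together with a graph homomorphism $\pi\colon F\to W$. We regard it as the $\tau$-structure in which $R_{(u,v)}$ holds of the adjacent pairs $(a,b)$ with $\pi(a)=u$ and $\pi(b)=v$. Homomorphisms between $W$-graphs are required to commute with the maps to $W$.

A *model of $Q$* in a graph is a family of disjoint non-empty connected vertex sets $(Z_v)_{v\in Q}$ such that, for $u\ne v$, there is an edge between $Z_u$ and $Z_v$ if and only if $u$ and $v$ are adjacent in $Q$. In other words, it exhibits $Q$ as an induced minor.

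**Lemma 3.5.** *Every finite $W$-graph $S$ that is not resolvable contains a model of $Q$.*

*Proof.* Let $S_i$ be the subgraph induced on $\pi^{-1}(Q_i)$, and let $X=\pi^{-1}(o)$. Every edge of $S$ lies in $S_1$ or $S_2$, and $X$ is the set of their common vertices. For $a\in X$, let $C_i(a)$ be the component of $S_i$ containing $a$.

Form a bipartite graph $\Gamma$, with the components of $S_1$ on one side and those of $S_2$ on the other, by joining $C_1(a)$ to $C_2(a)$ for each $a\in X$. Choose a root in each component of $\Gamma$, and let $d$ be the distance to the root. Adjacent nodes have different values of $d$, because $\Gamma$ is bipartite. Put
$$P=\{a\in X: d(C_2(a))<d(C_1(a))\}.$$
Since $S$ is not resolvable, $q_1[P]$ or $q_2[\neg P]$ holds. The witnesses for $x$ lie in $X$, and $X\setminus P$ is defined by the opposite inequality, so the two cases are symmetric. Assume the first.

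We obtain vertices $b_v$ for $v\in Q-o$, each sent by $\pi$ to the copy of $v$ in $Q_1$. They are distinct. Moreover, $b_u$ and $b_v$ are adjacent exactly when $u$ and $v$ are: one direction comes from the match and the other from $\pi$. For each neighbour $v$ of $o$ we also obtain $a_v\in P$ adjacent to $b_v$. As $Q-o$ is connected, all these vertices lie in a single component $B$ of $S_1$.

Let $\Gamma'$ be the set of nodes in the same component of $\Gamma$ as $B$ whose value of $d$ is smaller than $d(B)$. This set is connected in $\Gamma$, omits $B$, and contains every $C_2(a_v)$. Let $Z_o$ be the union of its members. Adjacent nodes of $\Gamma$ share a vertex, so $Z_o$ is connected in $S$. It contains every $a_v$.

Each member of $\Gamma'$ is either a component of $S_2$ or a component of $S_1$ other than $B$. Hence $Z_o\cap B\subseteq X$, and no $b_v$ belongs to $Z_o$. All neighbours of $b_v$ lie in $B$. So a neighbour of $b_v$ in $Z_o$ belongs to $X$, which forces $v$ to be adjacent to $o$. Conversely, if $v$ is adjacent to $o$, then $a_v$ is such a neighbour. Thus $Z_o$ and the sets $Z_v=\{b_v\}$ form a model of $Q$. ∎

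A *labelling* of a $W$-graph $F$ is a partial map $s$ from its vertices to those of $Q$, such that adjacent labelled vertices have equal or adjacent labels. For adjacent labelled vertices $u,v$, define an atom
$$\alpha_{uv}(x,y):=\begin{cases}x=y&\text{if }s(u)=s(v),\\ R_e(x,y)&\text{if }e=(s(u),s(v))\text{ is an edge of }Q,\\ R_e(y,x)&\text{if }e=(s(v),s(u))\text{ is an edge of }Q.\end{cases}$$

Given a $\sigma$-structure $M$, we form a graph $F\otimes_s M$. Each labelled vertex $v$ is replaced by the vertices $(v,a)$ for $a\in M$, and each unlabelled vertex is kept. Two vertices lying over $u$ and $v$ are adjacent if $u,v$ are adjacent in $F$ and, in case the two vertices have the form $(u,a)$ and $(v,b)$, also $M\models\alpha_{uv}(a,b)$. The projection to $F$ is a homomorphism, so $F\otimes_s M$ is a $W$-graph. Furthermore,
$$\text{if }M\models q_Q\text{, then }F\text{ has an injective homomorphism into }F\otimes_s M.\tag{1}$$
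To see this, take a match $(a_w)_{w\in Q}$, send each labelled $v$ to $(v,a_{s(v)})$, and fix the other vertices.

An *obstruction* in a $W$-graph is a finite set of vertices that induces a non-resolvable subgraph. When $M$ falsifies $q_Q$, the operation $\otimes$ can be used to remove obstructions.

**Lemma 3.6.** *Let $N$ be a $\sigma$-structure that falsifies $q_Q$, and let $m\ge1$. Let $\mathcal F$ be a non-empty family of finite $W$-graphs, each having an obstruction with at most $m$ vertices. Then there are $F\in\mathcal F$ and a labelling $s$ of $F$ such that no finite induced subgraph of $F\otimes_s N$ belongs to $\mathcal F$.*

*Proof.* Suppose not. Define the *weight* $w(T)$ of an obstruction $T$ to be the pair consisting of $|T|$ and the number of non-adjacent pairs in $T$. Order weights lexicographically. If $p$ is a homomorphism of $W$-graphs, then $p(T)$ is an obstruction by (R2), and $w(p(T))\le w(T)$. If equality holds, then $p$ is an isomorphism between the subgraphs induced on $T$ and $p(T)$.

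The *rank* of a member of $\mathcal F$ is the least weight of an obstruction in it. Because of the bound $m$, only finitely many ranks occur. Choose $G\in\mathcal F$ of the largest rank $\rho$, and list its obstructions of weight $\rho$ as $S_1,\dots,S_k$.

By Lemma 3.5, the subgraph induced on $S_j$ contains a model $(Z^j_v)_{v\in Q}$ of $Q$. Let $s_j$ give the label $v$ to the vertices of $Z^j_v$ and leave all other vertices of $G$ unlabelled. Since the subgraph is induced, $s_j$ is a labelling of $G$.

We construct $G_0,\dots,G_k\in\mathcal F$ with homomorphisms $p_j\colon G_j\to G$. Start with $G_0=G$ and the identity. Given $G_{j-1}$, the map $s_j\circ p_{j-1}$ is a labelling of it. By our supposition, we may choose a finite induced subgraph
$$G_j\subseteq G_{j-1}\otimes_{s_j\circ p_{j-1}}N$$
that belongs to $\mathcal F$. Let $p_j$ be the projection to $G_{j-1}$ followed by $p_{j-1}$.

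By the maximality of $\rho$, the graph $G_k$ has an obstruction $T$ with $w(T)\le\rho$. Then $\rho\le w(p_k(T))\le w(T)\le\rho$. So $p_k$ maps $T$ isomorphically onto some $S_j$. Compose the inverse of this isomorphism with the projections from $G_k$ down to $G_j$. This gives a homomorphism $g$ from the subgraph induced on $S_j$ to $G_j$, with $p_j(g(z))=z$ for all $z$.

For $z\in Z^j_v$, the vertex $g(z)$ has the form $(z',a_z)$, where $z'$ has label $v$ and $a_z\in N$. An edge inside $Z^j_v$ forces the corresponding elements of $N$ to be equal. Since $Z^j_v$ is connected, $a_z$ has a constant value $c_v$ on it. For each edge $e=(u,v)$ of $Q$ there is an edge between $Z^j_u$ and $Z^j_v$, and it forces $N\models R_e(c_u,c_v)$. Hence $N\models q_Q$, a contradiction. ∎

Say that a $\tau$-sentence $\vartheta$ *forbids* a finite $W$-graph $F$ if $F$ has no injective homomorphism into a model of $\vartheta$. The next lemma is the only place where copying is used.

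**Lemma 3.7.** *Let $L$ be a fragment that is closed under copying and expresses every GFO²-sentence. Let $\vartheta\in L$ be a $\tau$-sentence, $F$ a finite $W$-graph with a labelling $s$, and $N$ a countably infinite $\sigma$-structure. Suppose that $\vartheta$ forbids $F$ but forbids no finite induced subgraph of $F\otimes_s N$. Then $N$ is certified for $\neg q_Q$.*

*Proof.* Some vertex is labelled, since otherwise $F\otimes_sN=F$. Thus $F\otimes_sN$ is countably infinite. By compactness, it has an injective homomorphism into a model $Y$ of $\vartheta$. By the Löwenheim–Skolem theorems, we may assume that the complement of the image is countably infinite.

Let $K$ consist of the labelled vertices of $F$ and one extra index $*$, and let $C$ consist of the unlabelled vertices. Identify the complement of the image with $\{*\}\times N$. Then $Y$ has domain $(K\times N)\cup C$ and contains every fact of $F\otimes_sN$. Hence $Y=I(N^+)$ for a copying scheme $I$ and an expansion $N^+$ of $N$ by the symbols of $\tau^I$.

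Consider the adjacent pairs $(u,v)$ of $F$ for which $e=(\pi(u),\pi(v))$ is an oriented edge of $W$. Let $\iota$ be the conjunction, over these pairs, of

- $\forall x\forall y\,(\alpha_{uv}(x,y)\to (R_e)_{uv}(x,y))$, if both $u$ and $v$ are labelled;
- $\forall x\,(R_e)_{uv}(x)$, if exactly one of them is labelled.

If neither is labelled, then $I$ already prescribes the fact $R_e(u,v)$. The sentence $\iota$ is expressible in GFO², so $L$ expresses $\vartheta^I\wedge\iota$. This sentence holds in $N^+$.

Let $M$ be any model of $\vartheta^I\wedge\iota$. Then $I(M)$ satisfies $\vartheta$ and contains every fact of $F\otimes_sM$. If $M\models q_Q$, then (1) gives an injective homomorphism from $F$ into $I(M)$, which is impossible. So $\vartheta^I\wedge\iota\models\neg q_Q$. ∎

*Proof of Proposition 3.4.* We use induction on the number $n$ of variables of a binary CQ $q$. For $n\le1$, the query is expressible in GFO². For $n\geq2$, let $Q$ be the graph on the variables in which distinct variables are adjacent if they share an atom. If $Q$ is disconnected, then $q$ is a conjunction of CQs with fewer variables. So assume that $Q$ is connected, and adopt the notation above.

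It suffices to express $q_Q$. Indeed, define each $R_e$ as the conjunction of the atoms of $q$ whose variables are endpoints of $e$. These definitions can be written in GFO², and they make $q$ equivalent to $q_Q$. So Lemma 2.1(2) applies.

Next, $L$ expresses each $q_i[\xi]$. To see this, name the formulas $\exists x(R_e(x,y)\wedge\xi(x))$ by unary predicates, using definitions in GFO². What remains is a CQ with $n-1$ variables, so the induction hypothesis and Lemma 2.1(2) apply.

It follows that the class of resolvable structures is projective. So is $q_W$, by assumption. By (R1) and Lemma 2.1(1), there is a $\tau$-sentence $\vartheta\in L$ that holds in all resolvable structures and entails $\neg q_W$.

For each $m$, there is an FO-sentence $\beta_m$ stating that all substructures with at most $m$ elements are resolvable. By (R3), these sentences together entail $\vartheta$. By compactness, $\beta_m\models\vartheta$ for some $m$.

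Let $\mathcal F$ be the family of finite $W$-graphs forbidden by $\vartheta$. It contains $W$, because $\vartheta\models\neg q_W$. Each of its members falsifies $\vartheta$, and therefore has an obstruction with at most $m$ vertices.

Now let $N$ be a countable model of $\neg q_Q$. If $N$ is infinite, Lemmas 3.6 and 3.7 show that it is certified for $\neg q_Q$. If $N$ is finite, Lemma 2.2 shows the same. All models of $q_Q$ are certified for $q_Q$, since this query is projective. By Lemma 2.1(3), $L$ expresses $q_Q$. ∎

*Proof of Theorem 3.3.* Every CQ $\exists\bar x\,\gamma$ is projective, as witnessed by $\exists\bar x(G(\bar x)\wedge\gamma)$ for a fresh symbol $G$. So $L$ expresses every binary CQ by Proposition 3.4.

*Queries of arbitrary arity.* Let $q$ be any CQ. For each $r$-ary symbol $R$ of $q$, take fresh binary symbols $R_1,\dots,R_r$ and a fresh $(r+1)$-ary symbol $G_R$. Let $\eta$ be the conjunction of the GFO-sentences
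$$\forall\bar x\Big(R(\bar x)\to\exists u\big(G_R(\bar x,u)\wedge\textstyle\bigwedge_iR_i(u,x_i)\big)\Big).$$
Obtain a binary CQ $q'$ from $q$ by replacing each atom $R(\bar x)$ with $\exists u\bigwedge_iR_i(u,x_i)$. Then $L$ expresses $\eta\wedge\neg q'$, and this sentence entails $\neg q$.

Let $N$ be an infinite model of $\neg q$. For each $R$, choose an injection $c_R\colon R^N\to N$. Let $R_i$ consist of the pairs $(c_R(\bar a),a_i)$ for $\bar a\in R^N$, and let $G_R$ be the full relation. In this expansion, $\exists u\bigwedge_iR_i(u,x_i)$ defines $R$, so $\eta\wedge\neg q'$ holds. Thus $N$ is certified for $\neg q$. Finite models are covered by Lemma 2.2, so $L$ expresses $q$ by Lemma 2.1(3).

*Guarded negation.* Let $\chi$ be a GNFO-sentence. For each subformula $\alpha\wedge\neg\varphi$, introduce an atom $S(\bar x)$ with a fresh symbol $S$, where $\bar x$ lists the variables of $\alpha$. Write $\varphi^\circ$ for the result of replacing the outermost guarded negations in a formula $\varphi$ by their atoms. This is a positive existential formula, so it is equivalent to some $\bigvee_j\exists\bar y_j\,\gamma_j$, where each $\gamma_j$ is a conjunction of atoms.

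Let $\delta$ be the conjunction, over all subformulas $\alpha\wedge\neg\varphi$ of $\chi$, of the following sentences, in which the $G_j$ are fresh:
$$\forall\bar x\,(S(\bar x)\to\alpha),\qquad \neg\exists\bar x\,(S(\bar x)\wedge\varphi^\circ),$$
$$\forall\bar x\Big(\alpha\to S(\bar x)\vee\bigvee_j\exists\bar y_j\big(G_j(\bar x,\bar y_j)\wedge\gamma_j\big)\Big).$$
The first and third are in GFO, and the second is equivalent to a conjunction of negated CQs. Hence $L$ expresses $\delta$.

The three sentences together entail $\forall\bar x(S(\bar x)\leftrightarrow\alpha\wedge\neg\varphi^\circ)$. By induction on subformulas, $\delta\models\chi\leftrightarrow\chi^\circ$. Every structure can be expanded to satisfy $\delta$: interpret each $S$ by its subformula and each $G_j$ as the full relation. Finally, $\chi^\circ$ is equivalent to a disjunction of CQs. So $L$ expresses $\chi$ by Lemma 2.1(2). ∎

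## 4. Repairing Sentence Interpolation for FO²

**Theorem 4.1.** *Let $L$ be a fragment that is closed under copying and has sentence CIP. If $L$ expresses every FO²-sentence, then it expresses every binary FO-sentence.*

The restriction on arities is also present in [CC25a]. It is necessary, since the binary FO-sentences themselves satisfy the hypotheses.

Fix $L$ as in the theorem. We first obtain the universal sentences. One more non-unique interpolant then yields a pairing function, which lets us replace arbitrary Skolem functions by unary ones.

**Lemma 4.2.** *$L$ expresses every universal binary sentence.*

*Proof.* Let $q$ be a binary CQ with variables $x_1,\dots,x_n$, and take fresh unary predicates $P_1,\dots,P_n$. Consider the conjunction of

- $\exists x\,P_i(x)$, for each $i$;
- $\forall x\forall y(P_i(x)\wedge P_j(y)\to R(x,y))$, for each atom $R(x_i,x_j)$ of $q$ with $i\ne j$;
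- $\forall x(P_i(x)\to\alpha(x))$, for each atom $\alpha(x_i)$ of $q$ with one variable.

This FO²-sentence entails $q$, and every model of $q$ satisfies it for suitable singletons $P_i$. So $q$ is projective. By Proposition 3.4, $L$ expresses every binary CQ.

Given a universal binary sentence, use definitions in FO² to name the complements of its relations and of equality. The sentence then becomes equivalent to a conjunction of negated binary CQs. Apply Lemma 2.1(2). ∎

We may now use unary function symbols and constants in universal binary sentences, as abbreviations. A function is represented by its graph, and a constant by a singleton. Their existence axioms are in FO² and their uniqueness axioms are universal. Terms are eliminated by introducing further universally quantified variables. Thus $L$ expresses all such sentences, together with these axioms.

**Lemma 4.3.** *Let $l,r$ be unary function symbols. The class of structures $(D,l,r)$ for which $z\mapsto(l(z),r(z))$ maps $D$ onto $D^2$ is projective in $L$.*

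*Proof.* Let $E$ be a binary symbol, and read $E(x,z)$ as "$z$ contains $x$". Let $\gamma_n$ state that any $n$ elements, not necessarily distinct, are contained in a common element. The sentence $\neg\gamma_2$ is projective, as it becomes universal once two constants are added. Also projective is the class $\mathcal B$ of $\{E\}$-structures that admit a function $f$ with
$$\forall x\forall y\,\Big(E(x,f(x))\wedge\big(E(x,f(y))\vee E(y,f(x))\big)\Big).$$
Every member of $\mathcal B$ satisfies $\gamma_2$, because one of $f(x),f(y)$ contains both $x$ and $y$. By Lemma 2.1(1), some $\{E\}$-sentence $\vartheta\in L$ holds throughout $\mathcal B$ and entails $\gamma_2$.

Every countable structure satisfying all the $\gamma_n$ belongs to $\mathcal B$. Indeed, enumerate it without repetition as $a_0,a_1,\dots$, and choose $f(a_i)$ to contain $a_0,\dots,a_i$. By the Löwenheim–Skolem and compactness theorems, there is therefore an $n\geq 2$ with
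$$\gamma_n\models\vartheta\models\gamma_2.$$

Take fresh unary function symbols $g_i$ and $h_{ij}$ for $1\le i,j\le n$. Then $L$ expresses
$$\vartheta\ \wedge\ \forall x\forall z\Big(E(x,z)\to\bigvee_i x=g_i(z)\Big)\ \wedge\ \forall z\bigwedge_{i,j}\Big(l(h_{ij}(z))=g_i(z)\wedge r(h_{ij}(z))=g_j(z)\Big).\tag{2}$$
We claim that (2) defines the required class projectively.

In a model of (2), any $a,b$ are contained in some $z$. Hence $a=g_i(z)$ and $b=g_j(z)$ for some $i,j$, and $(l,r)$ maps $h_{ij}(z)$ to $(a,b)$.

Conversely, suppose that $(l,r)$ is onto. Put $g_i=l\circ r^{i-1}$, and let $z$ contain exactly $g_1(z),\dots,g_n(z)$. Given $a_1,\dots,a_n$, choose $z_{n+1}$ arbitrarily, and for $i=n,\dots,1$ choose $z_i$ with $l(z_i)=a_i$ and $r(z_i)=z_{i+1}$. Then $z_1$ contains every $a_i$. So $\gamma_n$ holds, and hence so does $\vartheta$. The functions $h_{ij}$ exist by surjectivity. ∎

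*Proof of Theorem 4.1.* By Lemma 2.1(3), it suffices to show that, for every binary FO-sentence $\psi$, every countable model $M$ of $\psi$ is certified for $\psi$.

If $M$ is finite, name its elements by constants. A universal sentence then describes it up to isomorphism, and so entails $\psi$.

Suppose that $M$ is infinite. Write $\psi$ as $\forall x_1\exists y_1\dots\forall x_k\exists y_k\,\chi(\bar x,\bar y)$ with $\chi$ quantifier-free. By Lemmas 4.2 and 4.3, $L$ can state, using auxiliary symbols, that $(l,r)$ is a bijection from the domain onto its square. Conjoin this with the following universal sentence, where the $f_i$ are fresh unary function symbols:
$$\forall\bar x\,\forall\bar z\Big(z_1=x_1\wedge\bigwedge_{1<i\le k}\big(l(z_i)=z_{i-1}\wedge r(z_i)=x_i\big)\ \to\ \chi\big(\bar x,f_1(z_1),\dots,f_k(z_k)\big)\Big).$$
When $(l,r)$ is a bijection, each $\bar x$ determines exactly one $\bar z$ satisfying the premise, and each map $(x_1,\dots,x_i)\mapsto z_i$ is a bijection. The displayed sentence therefore says that the $f_i$, composed with these bijections, are Skolem functions for $\psi$.

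So the conjunction entails $\psi$. It holds in an expansion of $M$, because $M$ has Skolem functions for $\psi$ and is in bijection with its square. ∎

## 5. Projective Beth Definability and Undecidability

**Corollary 5.1.** *If $L$ satisfies the hypotheses of Theorem 4.1 and is a recursively enumerable set of sentences, then satisfiability for $L$ is undecidable.*

*Proof.* Given a binary FO-sentence, search for a member of $L$ together with a proof that the two are equivalent. The search terminates by Theorem 4.1. This reduces satisfiability of binary FO-sentences, which is undecidable [BGG97], to satisfiability for $L$. ∎

To discuss definability we need formulas. Let $\Lambda$ be a set of FO-formulas whose sentences form a fragment $L$. Assume that $L$ expresses every GFO²-sentence, and that it expresses $\exists x\,\vartheta$ whenever $\vartheta\in\Lambda$ has at most $x$ free.

We say that $\Lambda$ has the *unary projective Beth property* if the following holds for every $\Sigma\in L$, signature $\sigma$ and unary predicate $R$. If any two models of $\Sigma$ with the same $\sigma$-reduct agree on $R$, then $\Sigma\models\forall x(R(x)\leftrightarrow\vartheta(x))$ for some $\sigma$-formula $\vartheta(x)\in\Lambda$.

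**Corollary 5.2.** *Theorems 3.3 and 4.1, and Corollary 5.1, remain true if sentence CIP for $L$ is replaced by the unary projective Beth property for $\Lambda$.*

*Proof.* A standard argument shows that the latter property implies the former. Let $\varphi\models\psi$ be sentences of $L$, let $\sigma$ be their common signature, and let $R$ be fresh. Put
$$\Sigma:=(\varphi\wedge\forall x\,R(x))\vee(\neg\psi\wedge\forall x\,\neg R(x)).$$
A model of $\varphi$ and a model of $\neg\psi$ cannot have the same $\sigma$-reduct, as they would combine into a model of $\varphi\wedge\neg\psi$. Thus, in models of $\Sigma$, the $\sigma$-reduct determines $R$. If $\vartheta(x)$ is an explicit definition of $R$, then $\varphi\models\exists x\,\vartheta\models\psi$. ∎

GNFO has the projective Beth property [BBC18], so it is also the least extension of GFO, among these logics, with that property.

## 6. Failure of Minimality for Abstract Logics

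In [CC25a], a formula is *self-guarded* if it entails an existentially quantified atom with the same free variables. A *guarded logic* is an abstract logic, not necessarily inside FO, that expresses the self-guarded GFO-formulas and is closed under conjunction, disjunction, and substitution of self-guarded formulas for relation symbols. GFO and GNFO are examples. Theorem 4.3 of that paper states that every guarded logic with CIP extends GNFO.

**Theorem 6.1.** *There is a guarded logic with sentence CIP that does not express the GNFO-sentence*
$$\mathrm{tri}:=\exists x\exists y\exists z\,(E(x,y)\wedge E(y,z)\wedge E(z,x)).$$

The idea is to evaluate GNFO-sentences in an enlargement of the given structure, somewhat like the ultrafilter extension of modal logic. We need a standard consequence of guardedness, which holds for infinite signatures too.

**Lemma 6.2.** *Let $U$ be the union of structures $U_i$ that satisfy the same GFO-sentences. Suppose that any two of them share at most one element, and that a shared element satisfies the same GFO-formulas in both. Then $U$ satisfies the same GFO-sentences as each $U_i$.*

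*Proof.* We show by induction that each GFO-formula has the same truth value in $U$ and in $U_i$ at tuples from $U_i$. A fact of $U_j$ that lies inside $U_i$, with $j\ne i$, involves only their shared element. This settles the atomic case, and the Boolean cases are immediate.

For a guarded quantifier, a witness in $U_i$ is a witness in $U$ by induction. Conversely, a witnessing guarded tuple in $U$ lies in some $U_j$, and is a witness there by induction. If $j\neq i$, then all free variables take the shared element as their value, so the formula also holds in $U_i$. ∎

*Proof of Theorem 6.1.* For a non-empty set $D$, let $D^{\mathrm{full}}$ be the structure on $D$ with one symbol for every finitary relation on $D$. If $D$ is finite, put $D^*=D^{\mathrm{full}}$. If $D$ is infinite, consider the complete FO-theories that contain all GFO-sentences true in $D^{\mathrm{full}}$, and let $D^*$ be the disjoint union of one model of each. The theory of $D^*$ does not depend on the models chosen [FV59]. By Lemma 6.2,
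$$D^*\text{ and }D^{\mathrm{full}}\text{ satisfy the same GFO-sentences.}\tag{3}$$

For a structure $M$ with domain $D$, obtain $M^*$ from $D^*$ by reading each symbol $R$ as the symbol that names $R^M$. This operation commutes with reducts and renamings, and isomorphic structures yield elementarily equivalent results. For every GNFO-sentence $\varphi$, introduce a sentence $\varphi^*$ with the same signature, where $M\models\varphi^*$ means $M^*\models\varphi$.

Let $L^*$ consist of the Boolean combinations of GFO-formulas and starred sentences. Starring commutes with Boolean connectives. By (3), it does not change the meaning of a GNFO-sentence that is equivalent to a GFO-sentence. So every sentence of $L^*$ is equivalent to a single $\varphi^*$ with the same signature.

*$L^*$ is a guarded logic.* Only substitution needs checking. By a case distinction on the truth values of the starred sentences inside the substituted formulas, it suffices to substitute self-guarded GFO-formulas $\bar\psi$. GFO is closed under this operation. For each $\psi_i$, a GFO-sentence states that $\psi_i$ defines the symbol naming its extension in $M$. By (3), this remains true in $D^*$. Hence substituting $\bar\psi$ in $\varphi^*$ gives $(\varphi[\bar R/\bar\psi])^*$, and $\varphi[\bar R/\bar\psi]$ is expressible in GNFO.

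*$L^*$ has sentence CIP.* Suppose that $\varphi^*\models\psi^*$. Starring has no effect on finite structures, and every satisfiable GNFO-sentence has a finite model [BCS15]. So $\varphi\models\psi$. If $\vartheta$ is an interpolant in GNFO [BBC18], then $\varphi^*\models\vartheta^*\models\psi^*$.

*$L^*$ does not express* tri. If $\varphi^*$ were equivalent to tri, then $\varphi$ and tri would agree on finite structures, and hence on all structures. It therefore suffices to find a triangle-free $M$ with $M^*\models\mathrm{tri}$.

Let $M$ be a triangle-free graph of infinite chromatic number [Myc55], with domain $D$. Finitely many formulas in one variable define a finite colouring of $D^{\mathrm{full}}$, and this colouring has a monochromatic edge. By compactness, some elementary extension of $D^{\mathrm{full}}$ has an edge $(a,b)$ whose endpoints have the same type.

Take three copies of this extension, with edges $(a_i,b_i)$ for $i\in\mathbb Z/3$, and identify $b_i$ with $a_{i+1}$. The result contains a triangle. By Lemma 6.2, it satisfies all GFO-sentences true in $D^{\mathrm{full}}$. Its complete theory thus contributes a summand to $D^*$, and so $M^*\models\mathrm{tri}$. ∎

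## 7. Discussion

The proofs in [CC25a] need only $\Delta$-interpolation, that is, the existence of interpolants in cases where they are uniquely determined. For sentences this is not enough. Consider the binary FO-sentences $\psi$ such that both $\psi$ and $\neg\psi$ are projective in FO². They form a fragment that contains FO² and is closed under copying. By Craig's theorem, this fragment defines every class that is projective in it and has a projective complement. Yet it inherits the finite model property from FO² [Mor75], so it is not all of FO. Theorem 4.1 therefore depends on entailments whose interpolants are not determined in this way.

We have not settled which of our two additional hypotheses is needed. Theorem 6.1 shows that they cannot both be omitted from Theorem 3.3. It remains open whether Theorems 3.3 and 4.1 hold for fragments of FO that are not closed under copying, or for abstract logics that are.

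Our argument also does not cover the fluted and forward fragments, because the sentence $\iota$ in Lemma 3.7 uses equality and converses of binary relations. Finally, GFO has the non-projective Beth property [HM02], so Corollary 5.2 cannot be extended to that property in the guarded case. We do not know whether it can in the two-variable case.
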